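\documentclass[aps,prl,nopacs,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,times}

\newcommand{\Eqn}[1]{Eq.~(\ref{#1})}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Unbiased tensor network Monte Carlo with no sign problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tensor Network Monte Carlo (TNMC) replaces truncation by unbiased random projection. At fixed bond dimension its variance generally grows exponentially with the volume, and its Markov chain versions must cope with negative weights. Here a TNMC scheme is introduced that provably avoids both difficulties for a broad class of non-stoquastic quantum magnets. Take any finite-range stoquastic spin Hamiltonian with couplings of size $J$, in any dimension and in any transverse field $h>0$. Add an \emph{arbitrary} real finite-range perturbation, below a threshold that is polynomial in $h/J$ and independent of the system size. Then every sample has strictly positive weight, down to zero temperature. Local observables and the free energy density have unbiased estimators whose variance is bounded independently of volume and temperature, and an update has constant expected cost. No spectral gap or decay of correlations is assumed. The class includes a frustrated $J_1$--$J_2$ antiferromagnet that no single-spin change of basis can cure. The proven threshold is very small, and autocorrelation times are not bounded.
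\end{abstract}

\maketitle

\section{Introduction}

Much of what is known quantitatively about interacting quantum spins comes from Monte Carlo sampling of the path integral. The method has no systematic error, and when the weights are positive it can reach very large lattices. When they are not, one samples their absolute values and divides by the average sign. After $n$ independent samples, the error of an observable behaves as
\begin{equation}
  \Delta O \sim \frac{1}{\langle \mathrm{sgn}\rangle \sqrt{n}} , \label{error}
\end{equation}
and $\langle \mathrm{sgn}\rangle$ typically falls exponentially in $\beta N$, for $N$ spins at inverse temperature $\beta$~\cite{Loh1990,Troyer2005}.

Tensor network methods have the opposite strengths. They sum many terms at once, so that cancellations take place exactly~\cite{Denbleyker2014}, but truncating the bonds to a dimension $D$ introduces a bias. Ferris~\cite{Ferris2015} combined the two approaches in Tensor Network Monte Carlo (TNMC), where each truncation becomes a random map whose mean is the identity. The resulting estimate is unbiased, and its variance was seen numerically to fall rapidly with $D$. Related schemes were developed in Refs.~\cite{Huggins2017,Arai2023}. Ferris noted that direct sampling deteriorates for large systems. He also asked whether the partial summation inside each sample could remove the sign problem altogether.

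Later work has made progress on both points. Todo~\cite{Todo2024} explained that the variance of direct sampling grows exponentially with the number of projectors, and sampled the projectors with a Markov chain instead. The weights of this chain can be negative, although their average sign was found to improve quickly with $D$ on lattices of up to $32\times32$ sites. For real-time evolution, Goto, Suwa and Todo~\cite{Goto2026} found that increasing $D$ delays the exponential decay of the sign but does not stop it. The underlying difficulty is that any nonzero density of cancellations, however small, eventually makes \Eqn{error} exponentially large. To my knowledge, no TNMC scheme has been proved to escape this for a frustrated quantum model.

Outside tensor networks, the standard sign-free models are the stoquastic ones, whose off-diagonal matrix elements are all non-positive~\cite{Bravyi2008}. The class can be enlarged by local changes of basis~\cite{Klassen2019,Alet2016}, by conditions on geometric phases~\cite{Hen2021,Karakashian2026}, or by exact pairings of configurations~\cite{Chandrasekharan1999}. Each of these rests on exact sign or symmetry conditions, which one weak coupling of the wrong kind can violate. Basis optimization~\cite{Hangleiter2020} and multilevel blocking~\cite{Mak1998} apply more widely, but in general only soften the problem. Cluster expansions tolerate arbitrary signs, and give efficient algorithms at high temperature or near a stable classical ground state~\cite{Mann2021,Helmuth2023}. They do not reach critical points or other regimes with strong, long-ranged fluctuations.

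The scheme introduced here perturbs around an \emph{arbitrary} stoquastic model in a transverse field, which need not be solvable, gapped or ordered. The projectors cut the path integral into small clusters, each of which is contracted exactly. Within a cluster, the field supplies positive paths that outweigh the negative ones. For one finite matrix this would follow by continuity, since strict positivity of an exponential survives small perturbations (see Ref.~\cite{Noutsos2008} for such `eventually positive' matrices). The content of the result is that the allowed perturbation does not shrink as the system grows.

In what follows I describe the algorithm and prove that, for this class of models, (a) its average sign is exactly one and (b) its variance and its cost per update are bounded independently of $N$ and $\beta$. All results are analytical, and the proofs are given in the Appendix.

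\section{Monte Carlo Algorithm}

\subsection{Imaginary-time slabs as tensor networks}

Place $N$ spins $\frac12$ on a $d$-dimensional box or torus, with distances measured in the maximum norm. Write the Hamiltonian as
\begin{equation}
  H = h\sum_j (1-X_j) - \sum_a T_a , \label{ham}
\end{equation}
where $X_j$ flips spin $j$, and each term $T_a$ acts on a small set of sites, its support. The partition function is a product of $M$ slabs, $Z=\tr\,(e^{-\tau H})^M$ with $\tau=\beta/M$.

A slab is expanded exactly by the Dyson series. A \emph{vertex} consists of a term $a$, a time $t\in(0,\tau)$, and the spin values on the support of $a$ just before and just after $t$. A \emph{history} $\omega$ is a finite set of vertices. The vertices touching site $j$ divide $[0,\tau]$ into \emph{gaps}, and across a gap of length $g$ the spin propagates with
\begin{equation}
  f_g = e^{-gh(1-X)} = \frac12\begin{pmatrix} 1+e^{-2hg} & 1-e^{-2hg}\\ 1-e^{-2hg} & 1+e^{-2hg}\end{pmatrix}. \label{free}
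\end{equation}
Fix spin configurations $x$ and $y$ at times $0$ and $\tau$. The weight $w(\omega)$ is the product of one matrix element of $T_a$ for each vertex and one element of $f_g$ for each gap. Then
\begin{equation}
  \langle x|e^{-\tau H}|y\rangle = \int w(\omega)\,d\omega , \label{dyson}
\end{equation}
where $d\omega$ sums over the discrete data and integrates over the ordered times. The series converges absolutely.

\Eqn{dyson} is a tensor network with one tensor for each site. Each term $a$ is a bond, shared by the sites in its support, whose index is the list of vertices on $a$. Consecutive slabs are joined by temporal bonds of dimension two.

\subsection{Tensor Network Monte Carlo}

As in Ref.~\cite{Ferris2015}, I insert on every bond an independent random map with mean equal to the identity. On a temporal bond this is $2|b\rangle\langle b|$ for a uniform bit $b$. On bond $a$ it is
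\begin{equation}
  P_a = \Pi_a + \frac{\xi_a}{p}\,(1-\Pi_a), \label{projector}
\end{equation}
where $\Pi_a$ projects onto the empty list. The bond is \emph{open} ($\xi_a=1$) with probability $p$ and \emph{closed} ($\xi_a=0$) otherwise. Thus a closed bond is truncated to dimension one, while an open bond is kept whole and reweighted. The slab becomes
\begin{equation}
  G_\xi(x,y) = \int w_\xi(\omega)\,d\omega,\qquad
  w_\xi(\omega)=w(\omega)\!\!\prod_{a\ \mathrm{used}}\!\frac{\xi_a}{p}, \label{slab}
\end{equation}
with one factor for each distinct term used in $\omega$. Its average over $\xi$ is exactly $e^{-\tau H}$.

Open terms with overlapping supports form \emph{clusters}, much as in the Fortuin--Kasteleyn and fermion bag representations~\cite{Fortuin1972,Chandrasekharan2010}. The matrix $G_\xi$ is a tensor product of $f_\tau$ for each isolated site and, for each cluster $C$,
\begin{equation}
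  G_C = \sum_{F\subseteq C} p^{-|F|}\,(1-1/p)^{|C\setminus F|}\, e^{-\tau H_F}. \label{cluster}
\end{equation}
Here $H_F$ contains the fields on the sites of $C$ and the terms in $F$. To check \Eqn{cluster}, note that a history using exactly the terms $F_0$ occurs for all $F\supseteq F_0$, with total coefficient $p^{-|F_0|}$. A cluster on $\ell$ sites is therefore contracted with matrices of size $D=2^{\ell}$. This bond dimension varies from place to place and from sample to sample.

A sample consists of spins $x_t$ and bond variables $\xi_t$ for $t=1,\dots,M$, with $x_{M+1}=x_1$. Its weight is
\begin{equation}
  W=\prod_{t=1}^M \mathrm{Pr}(\xi_t)\,G_{\xi_t}(x_t,x_{t+1}), \qquad \sum W = Z, \label{weight}
\end{equation}
where $\mathrm{Pr}$ is the Bernoulli law above. There is no Trotter error. Following Ref.~\cite{Todo2024}, samples are drawn with a Markov chain, here by heat-bath updates of one spin or one bond variable at a time. An observable $O$ is measured by
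\begin{equation}
  \hat O = \sum_{x'} \langle x_1|O|x'\rangle\, \frac{G_{\xi_1}(x',x_2)}{G_{\xi_1}(x_1,x_2)} . \label{estimator}
\end{equation}

\section{Results}

\subsection{Statistical error versus system size}

\paragraph{The model:} Suppose that every support has diameter at most $r\ge1$, and that every site lies in at most $k$ supports. Increase $k$ if necessary so that $k\ge(2r+1)^d$. Let
\begin{equation}
  T_a=K_a+V_a ,
\end{equation}
where $K_a$ and $V_a$ are real symmetric matrices on the support of $a$. The entries of $K_a$ lie in $[0,J]$. Those of $V_a$ lie in $[-\varepsilon,\varepsilon]$, with arbitrary signs. The field satisfies $0<h\le J$.

Up to a constant, $-\sum_aK_a$ can be any sum of finite-range stoquastic terms, including diagonal terms of either sign. Examples are frustrated or disordered Ising couplings, Rydberg interactions, $\mathbb{Z}_2$ gauge theories and bipartite Heisenberg exchange. No translation invariance is required. The perturbation may couple spins that the $K_a$ do not couple at all.

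The parameters of the algorithm are
\begin{equation}
  p=\frac{1}{12k^4 8^k},\qquad \lambda=\frac{2\cdot4^kJ}{p},\qquad \tau_0=\frac{h}{8\pi k^2\lambda^2}. \label{parameters}
\end{equation}
For $\beta\ge\tau_0$ take $M=\lceil\beta/\tau_0\rceil$, so that $\tau_0/2\le\tau\le\tau_0$. Since $1/\tau_0\gg J$, this excludes only extremely high temperatures. Finally, set
\begin{equation}
  \Theta=\Bigl(\frac{4}{h\tau_0}\Bigr)^{2m}=\Bigl(\frac{\kappa J}{h}\Bigr)^{4m}, \label{theta}
\end{equation}
where $m$ is defined in the Appendix. Both $m$ and $\kappa$ depend only on $d$, $r$ and $k$.

\paragraph{Results:} Write $x^i$ for the configuration $x$ with spin $i$ flipped.

\begin{theorem}\label{main}
If $\varepsilon\le J/\Theta$, the following hold for every $N$ and every $\beta\ge\tau_0$.

(a) For all $\xi$, $x$, $y$ and $i$,
\begin{equation}
  0<G_\xi(x^i,y)\le\Theta\,G_\xi(x,y). \label{harnack}
\end{equation}
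In particular, $W/Z$ is a strictly positive probability distribution.

(b) Under this distribution, $\hat O$ has mean $\tr(Oe^{-\beta H})/Z$. If $O$ acts on $\ell$ spins, every sample obeys $|\hat O|\le(1+\Theta)^\ell\|O\|$. If $O$ is diagonal, then $|\hat O|\le\|O\|$. The free energy density also has an unbiased estimator whose variance is bounded independently of $N$ and $\beta$.

(c) In equilibrium, any given set $F$ of terms is entirely open in a given slab with probability at most $(3p)^{|F|}$. The expected number of arithmetic operations per update is bounded by a constant depending only on $k$.
\end{theorem}

The factor $1/\langle\mathrm{sgn}\rangle$ in \Eqn{error} is thus exactly one, and nothing in the variance of a sample grows with the volume. Averaging \Eqn{harnack} over $\xi$ also shows that all entries of $e^{-\tau H}$ are positive. By the Perron--Frobenius theorem, the ground state in every finite volume is unique and has strictly positive amplitudes, although $H$ need not be stoquastic.

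The mechanism is easily stated. A negative vertex that flips two spins has weight of order $\varepsilon\tau$, while the field flips the same two spins with weight $(h\tau)^2$. The field wins if $\varepsilon\ll h^2\tau$. This comparison fails, however, where the $K$ vertices are crowded, because they leave the field only short gaps in which to act. No choice of $\varepsilon>0$ covers all crowded histories one by one. The proof instead grows a region around each $V$ vertex until its interior is much more crowded than its boundary, and erases the vertices inside. The rarity of the interior then pays for the cost at the boundary.

Three established tools enter. The growth rule is modelled on Ruelle's superstability estimates~\cite{Ruelle1970}, overlapping regions are handled by Besicovitch's covering argument~\cite{Besicovitch1945}, and the last step is the standard positivity criterion for a dilute polymer gas~\cite{Gruber1971,Scott2005}. Small signed corrections have also been absorbed into positive objects to prove that high-temperature Gibbs states are separable~\cite{Bakshi2024}.

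\subsection{Removal of the sign problem}

\paragraph{The model:} Consider the square-lattice antiferromagnet on a torus of even side at least four, in a staggered field:
\begin{multline}
  H=J_1\sum_{\langle ij\rangle}\mathbf{S}_i\cdot\mathbf{S}_j+J_2\sum_{\langle\langle ij\rangle\rangle}\mathbf{S}_i\cdot\mathbf{S}_j\\
  -2h\sum_j(-1)^{j_1+j_2}S^x_j . \label{j1j2}
\end{multline}
Rotate one sublattice by $\pi$ about the $z$ axis. Up to a constant, this gives \Eqn{ham} with
\begin{equation}
  K_{ij}=J_1\bigl(S_i^xS_j^x+S_i^yS_j^y+\tfrac14-S_i^zS_j^z\bigr)
\end{equation}
on nearest neighbours and $V_{ij}=-J_2\,\mathbf{S}_i\cdot\mathbf{S}_j$ on next-nearest neighbours. We may take $d=2$, $r=1$, $k=9$, $J=J_1$ and $\varepsilon=J_2$.

\paragraph{Results:} This model has a real sign problem, which the algorithm removes.

\begin{theorem}\label{example}
Let $0<h\le J_1$, $0<J_2\le J_1/\Theta$ and $\beta\ge\tau_0$.

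(a) The TNMC weights are all positive, and the ground state obeys Marshall's sign rule~\cite{Marshall1955}.

(b) No product of single-spin unitaries makes \Eqn{j1j2} stoquastic.

(c) The usual continuous-time world-line expansion in the $S^z$ basis has
\begin{equation}
  \langle\mathrm{sgn}\rangle\le\exp\bigl(-J_2\beta N/\Theta^2\bigr).
\end{equation}
\end{theorem}

\section{Discussion}

\subsection{Markov chain sampling}

Since all weights are positive, the heat-bath chain converges to $W/Z$. Theorem~\ref{main} controls the variance of an equilibrium sample, but not the autocorrelation time. A general polynomial bound on that time should not be expected, because the class contains three-dimensional spin glasses in arbitrarily weak fields, and the classical ground-state problem is NP-hard~\cite{Barahona1982}. The theorem places weakly non-stoquastic models on the same footing as stoquastic ones, where slow mixing is the remaining obstacle.

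\subsection{Larger bond dimensions}

Any subset of the sampled variables can be summed exactly instead, for example all those in a space-time box around the observable. This enlarges the tensors to be contracted. The weights stay positive, and $\hat O$ is replaced by a conditional expectation, so its variance cannot increase. The multi-sampling of Ref.~\cite{Ferris2015} can therefore be applied to this representation without bringing back the sign. I do not prove a rate at which the variance then falls. Note also that $D$ has a bounded mean here, rather than a fixed cutoff.

\subsection{The role of the field}

Theorem~\ref{main}(a) is false without the field. Set $h=0$ in \Eqn{j1j2}, and consider one flipped spin in a polarized background on the infinite lattice. In the rotated basis, its propagator $\gamma(u)$ over a displacement $u$ satisfies
\begin{equation}
  \sum_u \gamma(u)\,e^{\eta(u_1+u_2)}\propto e^{2\tau J_1\cosh\eta-\tau J_2\cosh2\eta}.
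\end{equation}
For any $J_2>0$ the right side tends to zero as $\eta\to\infty$. If $\gamma$ were non-negative, the left side would be at least $\gamma(0)>0$. Hence $\gamma$ is negative somewhere, an obstruction akin to Pawula's theorem~\cite{Pawula1967}. The propagators on tori converge to $\gamma$, so for every $\tau>0$ the matrix $e^{-\tau H}$ has negative entries on all large tori.

The threshold must also vanish at least as fast as $h^2/J$. Take two spins with $H=-h(X_1+X_2)+J(n_1+n_2)+\varepsilon X_1X_2$, where $n=|1\rangle\langle1|$, $\varepsilon>0$ and $h\le J/2$. The ground energy is non-positive. A positive ground state $(\psi_0,\psi_1,\psi_1,\psi_2)$ must therefore obey $\varepsilon\psi_0+2J\psi_2\le2h\psi_1$ and $J\psi_1\le h(\psi_0+\psi_2)$. Together these force $\varepsilon\le8h^2/3J$.

A power law in $h/J$ is thus the correct form for the threshold. The exponent and constants in \Eqn{theta}, however, are far too conservative for practical use. The estimator remains unbiased for every $p$, $\tau$ and $\varepsilon$ if signs are retained, so the actual extent of the sign-free region could be explored numerically. Complex perturbations and real-time evolution are not covered by the proof.

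\section{Conclusion}

I have given a form of Tensor Network Monte Carlo that is unbiased, has strictly positive weights, and has a variance and cost per update that do not grow with the size of the system or with $\beta$. It applies throughout a size-independent neighbourhood of every finite-range stoquastic spin model in a transverse field, whatever its phase. For these models, the question raised in Ref.~\cite{Ferris2015} has a positive answer: a bounded average amount of exact summation per site removes the sign problem completely. The main task left open is to extend the guarantee to frustration of realistic strength.

\section{Appendix}

\subsection{Marks and crowding}

The first five subsections prove Theorem~\ref{main}(a). Fix $\xi$, $x$, $y$, a site $i$, and a real number $s$ with $|s|\le1/\Theta$. It suffices to show that
\begin{equation}
  G_\xi(x,y)+s\,G_\xi(x^i,y)>0 , \label{goal}
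\end{equation}
since $s=0$ and $s=-1/\Theta$ give the two inequalities in \Eqn{harnack}.

Let $L=\ln[2/(h\tau)]$. Eqs.~(\ref{parameters}) and (\ref{theta}), with $h\le J$ and $\tau_0/2\le\tau\le\tau_0$, imply
\begin{gather}
  h\tau\le\tfrac12,\qquad k\lambda\tau\le1,\qquad k\lambda\sqrt{2\pi\tau/h}\le\tfrac12, \nonumber\\
  44\,e^{-L/2}\le\frac{1}{4k^2},\qquad e^{2Lm}\le\Theta. \label{small}
\end{gather}
Every support has at most $k$ sites, and $k\ge3^d\ge2d$. I also use the fact that a graph of maximum degree $z$ has at most $z^{2n}$ connected $n$-vertex sets containing a given vertex, since each is the range of a walk around a spanning tree.

Expand $T_a=K_a+V_a$, so that each vertex has type $K$ or $V$. Represent the second term of \Eqn{goal} by allowing a history to contain a \emph{defect}, which has weight $s$ and flips the initial spin at $i$. The defect creates no gap. The $V$ vertices and the defect are called \emph{marks}. Each mark has a \emph{centre}, which is a fixed site in the support of its term, or $i$ for the defect. Unmarked histories have non-negative weight.

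Define the \emph{crowding} of site $j$ by
\begin{equation}
  c_j(\omega)=\sum_{\text{gaps }g\text{ at }j}\ln\frac{2}{hg}.
\end{equation}
Each summand is at least $L>0$. Erasing a vertex merges gaps, so it cannot increase $c_j$. A site with no vertices has $c_j=L$. For $hg\le\frac12$, all entries of $f_g$ lie in $[hg/2,1]$. The product of the propagators at site $j$ therefore lies in $[e^{-c_j},1]$.

\subsection{Choosing the regions}

Let $B(v,R)$ be the set of sites within distance $R$ of $v$. Set
\begin{equation}
  A=2^{d+2}k,\qquad b_n=\bigl[(4n+2)r+1\bigr]^d ,
\end{equation}
so that $|B(v,(2n+1)r)|\le b_n$. Since $b_n$ grows polynomially, there is a constant $q$ with
\begin{equation}
  q\Bigl(1+\frac1{2A}\Bigr)^{n-1}\ge2Ab_n\quad\text{for all }n\ge1 .
\end{equation}
The constant in \Eqn{theta} is $m=q+b_0$.

For a centre $v$ in a history $\omega$, define
\begin{equation}
  Q_n=\frac1L\sum_{j\in B(v,nr)}c_j(\omega).
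\end{equation}
If $Q_1\le q$, put $n(v)=0$. Otherwise let $n(v)$ be the least $n\ge1$ with
\begin{equation}
  Q_n\ge A\,(Q_{n+1}-Q_n+b_n). \label{stop}
\end{equation}
Such an $n$ exists. If \Eqn{stop} fails at $n$ and $Q_n\ge2Ab_n$, then
\begin{equation}
  Q_{n+1}>Q_n+\frac{Q_n}{A}-b_n\ge\Bigl(1+\frac1{2A}\Bigr)Q_n .
\end{equation}
Failure at every $n$ would thus give $Q_n\ge q(1+\frac1{2A})^{n-1}$ by induction, which is impossible on a finite lattice.

With $n=n(v)$, call $U_v=B(v,nr)$ the \emph{core} and $S_v=B(v,(n+1)r)$ the \emph{halo} of $v$. The value of $n(v)$ is determined by the gaps at the sites of $S_v$ alone. Any support that meets $U_v$ lies inside $S_v$. The quantity $\Delta_v=Q_{n+1}-Q_n+b_n$ satisfies
\begin{equation}
  \Delta_v\le m\ \ \text{if } n=0,\qquad \Delta_v\le Q_n/A\ \ \text{if } n\ge1. \label{delta}
\end{equation}

Go through the centres in order of decreasing $n(v)$, breaking ties by a fixed order of the sites. \emph{Select} a centre unless it lies in the core of one already selected. This has two consequences.

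(i) Every centre lies in the core of a selected centre $v'$ whose index is at least its own. Its halo is therefore contained in $B(v',(2n(v')+1)r)$.

(ii) Every site $j$ lies in at most $2^d$ selected cores. Otherwise two such centres, $v$ and a later one $v'$, would lie in the same orthant around $j$ (on a torus, use shortest displacements). Their separation would then be at most the larger of their distances to $j$, hence at most $n(v)r$. So $v'$ would not have been selected.

Let $U$ be the union of the selected cores. The \emph{erasure} of $\omega$ removes every vertex whose support meets $U$, together with the defect. By (i), the result is unmarked.

\subsection{Factorization}

Group the centres of a history into \emph{components}, joining two centres when their halos overlap. Given an unmarked history $\bar\omega$, a \emph{patch} is a set $\sigma$ of additional vertices, possibly including the defect, such that $\bar\omega\cup\sigma$ has exactly one component and has erasure $\bar\omega$. Let $S(\sigma)$ be the union of all its halos, which is a connected set of sites, and let $U(\sigma)$ be the union of its selected cores. All of $\sigma$ is supported inside $S(\sigma)$.

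The histories with erasure $\bar\omega$ correspond one-to-one to the families of patches whose sets $S(\sigma)$ are pairwise disjoint. To see this, take a history $\omega$ and sort its erased vertices and defect by component. The part $\sigma$ belonging to one component changes gaps only within that component's halos. Each of its centres therefore has the same index $n(v)$ in $\bar\omega\cup\sigma$ as in $\omega$. Selection also proceeds independently in each component, because a core contains no centre of another component. Hence $\sigma$ is a patch. Conversely, add a disjoint family of patches to $\bar\omega$. For the same reasons, every index, halo and selected core is what it was for the single patch, and the erasure returns $\bar\omega$.

The terms used in a patch meet $U(\sigma)$, so they are used neither in $\bar\omega$ nor in another patch of the family. Consequently both the measure $d\omega$ and the weight factorize:
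\begin{equation}
  w_\xi(\bar\omega\cup\sigma_1\cup\sigma_2\cup\cdots)=w_\xi(\bar\omega)\prod_l\varrho(\sigma_l).
\end{equation}
Here $\varrho(\sigma)$ is the product of the matrix elements of $\sigma$, its factors $\xi_a/p$, the factor $s$ if it contains the defect, and the ratio $R(\sigma)$ of the propagators after and before $\sigma$ is inserted. This ratio is well defined because the propagators are strictly positive. It follows that
\begin{gather}
  G_\xi(x,y)+s\,G_\xi(x^i,y)=\int_{\text{unmarked}}w_\xi(\bar\omega)\,\Xi(\bar\omega)\,d\bar\omega, \label{resum}\\
  \Xi=\sum_{\{S_l\}\ \text{disjoint}}\ \prod_l\zeta(S_l),\qquad
  \zeta(S)=\int_{S(\sigma)=S}\varrho(\sigma)\,d\sigma. \nonumber
\end{gather}
The activities $\zeta(S)$ are real and depend on $\bar\omega$. The next step bounds them uniformly in $\bar\omega$.

\subsection{Size of the activities}

Consider a patch with $\nu$ marks, and write $S=S(\sigma)$ and $U=U(\sigma)$. Let $\Delta$ be the sum of $\Delta_v$ over its selected centres. By (i), both $|U|$ and $|S|$ are at most $\sum_v b_{n(v)}\le\Delta$, where the sum is again over selected centres.

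Propagators change only in the selected halos. After the insertion they are at most one. Before it, a site of $U$ has crowding $L$. Any other site of a selected halo lies in $S_v\setminus U_v$ for some selected $v$, and has crowding at most $c_j(\bar\omega\cup\sigma)$. The total crowding of these sites in $\bar\omega$ is therefore at most $L\Delta$, and
\begin{equation}
  R(\sigma)\le e^{L\Delta}\le e^{-L|S|}\,e^{2L\Delta}.
\end{equation}
By \Eqn{delta} and (ii),
\begin{equation}
  L\Delta\le Lm\nu+\frac{2^d}{A}\sum_{j\in U}c_j(\bar\omega\cup\sigma).
\end{equation}
For $j\in U$ the crowding depends only on $\sigma$, since $\bar\omega$ has no vertices there. Using $2^{d+1}/A=1/(2k)$ and \Eqn{small},
\begin{equation}
  R(\sigma)\le e^{-L|S|}\,\Theta^{\nu}\prod_{j\in U}e^{c_j(\sigma)/(2k)}. \label{ratio}
\end{equation}

Now fix $S$ and $U\subseteq S$, and integrate this bound over \emph{all} sets of vertices on the terms that meet $U$. There are at most $k|U|$ such terms. Assign a factor $1/p$ to every vertex and a factor $\Theta$ to every mark. Summing over its type and its at most $4^k$ spin labels, a vertex contributes at most
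\begin{equation}
  4^k(J+\varepsilon\Theta)/p\le\lambda .
\end{equation}
The presence or absence of the defect contributes $1+|s|\Theta\le2$. The integral of $|\varrho|$ at fixed $S$ and $U$ is thus at most
\begin{equation}
  2\,e^{-L|S|}\,e^{k\lambda\tau|U|}\;\mathbb{E}\prod_{j\in U}e^{c_j/(2k)}, \label{poisson}
\end{equation}
where $\mathbb{E}$ refers to independent Poisson processes of rate $\lambda$, one on each of these terms.

A site shares a support with at most $k-1$ others. The sites can therefore be given $k$ colours so that no support contains two sites of the same colour. Crowdings of the same colour are independent, and H\"older's inequality across the colours gives
\begin{equation}
  \mathbb{E}\prod_{j\in U}e^{c_j/(2k)}\le\prod_{j\in U}\bigl(\mathbb{E}\,e^{c_j/2}\bigr)^{1/k}.
\end{equation}
The vertices at one site form a Poisson process of rate $\mu\le k\lambda$. With $n$ vertices there are $n+1$ gaps summing to $\tau$, and Dirichlet's integral yields
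\begin{align}
  \mathbb{E}\,e^{c_j/2}&=e^{-\mu\tau}\sum_{n\ge0}\mu^n\Bigl(\frac{2\pi}{h}\Bigr)^{\frac{n+1}{2}}\frac{\tau^{\frac{n-1}{2}}}{\Gamma\bigl(\frac{n+1}{2}\bigr)}\nonumber\\
  &\le2e^{L/2}\sum_{n\ge0}\bigl(\mu\sqrt{2\pi\tau/h}\bigr)^n\le4e^{L/2}.
\end{align}
Here I used $\Gamma(\frac{n+1}{2})\ge\sqrt\pi/2$ and \Eqn{small}. Substituting into \Eqn{poisson} and summing over the at most $2^{|S|}$ choices of $U$,
\begin{equation}
  |\zeta(S)|\le\bigl(16\,e\cdot e^{-L/2}\bigr)^{|S|}\le(4k^2)^{-|S|}.
\end{equation}
At most $k^{2n}$ connected sets of $n$ sites contain a given site $j$. Hence
\begin{equation}
  \sum_{S\ni j}|\zeta(S)|\,2^{|S|}\le\sum_{n\ge1}2^{-n}=1. \label{dilute}
\end{equation}

\subsection{Positivity of the weights}

For a set of sites $Y$, let $\Xi_Y$ be the sum in \Eqn{resum} restricted to sets $S_l\subseteq Y$, with $\Xi_\emptyset=1$. I claim that $\Xi_Y\ge\frac12\Xi_{Y\setminus j}>0$ for every $j\in Y$. Separating the set that covers $j$ gives
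\begin{equation}
  \Xi_Y=\Xi_{Y\setminus j}+\sum_{S:\,j\in S\subseteq Y}\zeta(S)\,\Xi_{Y\setminus S}.
\end{equation}
By induction on $|Y|$, we have $0<\Xi_{Y\setminus S}\le2^{|S|-1}\Xi_{Y\setminus j}$. By \Eqn{dilute}, the sum is then at most $\frac12\Xi_{Y\setminus j}$ in magnitude, which proves the claim.

Thus $\Xi(\bar\omega)>0$ for every unmarked history, and the integrand of \Eqn{resum} is non-negative. The empty history alone contributes a strictly positive amount. This proves \Eqn{goal}, and with it Theorem~\ref{main}(a).

\subsection{Estimators and cost}

Multiplying \Eqn{estimator} by $W$ inserts $O$ in front of the first slab. Summing over samples gives $\tr(Oe^{-\beta H})$, so $\hat O$ is unbiased. If $x'$ differs from $x_1$ at $n$ sites, \Eqn{harnack} bounds the ratio in \Eqn{estimator} by $\Theta^n$. Summing over the $x'$ that differ from $x_1$ only on the support of $O$ gives $|\hat O|\le(1+\Theta)^\ell\|O\|$. For diagonal $O$, only $x'=x_1$ contributes.

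For the free energy, replace every $T_a$ by $\theta T_a$ with $\theta\in[0,1]$, which preserves the hypotheses. Integrating the derivative of $\ln Z$ gives
\begin{equation}
  \frac{\ln Z}{\beta N}=\frac{\ln(1+e^{-2\beta h})}{\beta}+\frac1N\sum_a\int_0^1\langle T_a\rangle_\theta\,d\theta .
\end{equation}
Choose $\theta$ and $a$ uniformly, and evaluate $\hat T_a$ on an equilibrium sample at that $\theta$. Multiplying by the number of terms per site, which is at most $k$, gives a bounded unbiased estimator of the second term. This proves Theorem~\ref{main}(b).

For (c), let $H(z)$ be $H$ with $T_a$ replaced by $z_aT_a$ for $a\in F$, and define the entire function
\begin{equation}
  \phi(z)=\frac{\tr\bigl(e^{-(\beta-\tau)H}e^{-\tau H(z)}\bigr)}{Z}=\sum_{\mathbf n}\phi_{\mathbf n}\prod_{a\in F}z_a^{n_a}.
\end{equation}
The coefficient $\phi_{\mathbf n}$ collects the histories with $n_a$ vertices on each $a\in F$ in the given slab. Requiring $a$ to be open and averaging over $\xi_a$ multiplies such a history by $p$ if $n_a=0$, and by one otherwise. The probability that $F$ is open is therefore
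\begin{equation}
  \sum_{\mathbf n}\phi_{\mathbf n}\,p^{\,|\{a\in F:\,n_a=0\}|}. \label{open}
\end{equation}

Expand $e^{-\tau H(z)}$ in powers of $Y=H-H(z)$. For non-negative times $t_0,\dots,t_n$ summing to $\beta$, H\"older's inequality for Schatten norms gives
\begin{equation}
  \bigl|\tr\bigl(e^{-t_0H}Ye^{-t_1H}\cdots Ye^{-t_nH}\bigr)\bigr|\le Z\,\|Y\|^n .
\end{equation}
Hence $|\phi(z)|\le e^{\tau\|Y\|}$. On the circles $|z_a|=1+1/p$ we have $|z_a-1|\le2/p$. Since $\|T_a\|\le2^{k+1}J$, it follows that $\tau\|Y\|\le\lambda\tau|F|\le|F|/3$. Cauchy's estimate then gives
\begin{equation}
  |\phi_{\mathbf n}|\le e^{|F|/3}\prod_{a\in F}(1+1/p)^{-n_a}.
\end{equation}
Because $\sum_{n\ge1}(1+1/p)^{-n}=p$, \Eqn{open} is at most $(2pe^{1/3})^{|F|}\le(3p)^{|F|}$.

An update of $\xi_a$ requires the cluster that contains $a$ when $a$ is declared open, and its pieces when $a$ is closed. Suppose this cluster has $n$ terms, and hence at most $kn$ sites. Counting a $D\times D$ matrix exponential as $O(D^3)$ operations, \Eqn{cluster} costs $O(2^n8^{kn})$. Each term overlaps at most $k^2$ others, so there are at most $k^{4n}$ candidate clusters. Each requires $n-1$ other terms to be open. The expected cost is therefore bounded by a constant times
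\begin{equation}
  \sum_{n\ge1}k^{4n}(3p)^{n-1}(2\cdot8^k)^n=\frac1{3p}\sum_{n\ge1}2^{-n}=\frac1{3p}.
\end{equation}
A spin update requires at most one cluster in each adjacent slab, and the same bound applies to each of the at most $k$ terms at that site. This completes the proof of Theorem~\ref{main}.

\subsection{The $J_1$--$J_2$ model}

Theorem~\ref{example}(a) follows from Theorem~\ref{main}. Marshall's rule is the statement that the ground state is positive in the rotated basis.

For (b), single-spin unitaries turn $\mathbf{S}_i\cdot\mathbf{S}_j$ into $\sum_{\mu\nu}\mathcal O^{ij}_{\mu\nu}S_i^\mu S_j^\nu$, where $\mathcal O^{ij}=\mathcal R_i\mathcal R_j^T$ and the $\mathcal R_i$ are rotations. Suppose that the resulting Hamiltonian is stoquastic. It is then real, so on every bond the $xy$, $yx$, $yz$ and $zy$ entries of $\mathcal O$ vanish, and $\mathcal O_{yy}=\pm1$. The matrix elements that flip both spins of a bond come from that bond alone, and are positive multiples of $\mathcal O_{xx}\pm\mathcal O_{yy}$. Both must be non-positive, which forces $\mathcal O_{xx}=-1$. Each $\mathcal O^{ij}$ therefore reverses the $x$ axis. Around a triangle of two $J_1$ bonds and one $J_2$ bond, the product $\mathcal O^{12}\mathcal O^{23}\mathcal O^{31}$ would reverse it too. But this product is the identity, a contradiction.

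For (c), the only positive off-diagonal elements in the rotated basis come from the terms $\frac12J_2E_a$ on the $2N$ next-nearest-neighbour bonds, where $E_a=|01\rangle\langle10|+|10\rangle\langle01|$. Multiply these terms by $\alpha\in[-1,1]$, and call the partition function $Z_\alpha$. The world-line average sign is $Z_1/Z_{-1}$.

Theorem~\ref{main} applies for every $\alpha$. Averaging \Eqn{harnack} and multiplying the slabs shows that the entries of the thermal state $\rho$ are positive, and change by at most a factor $\Theta$ when one spin of the row index is flipped. By symmetry the same holds for the column index. Fix a configuration $z$ of the spins outside bond $a$. For each of the four states $b$ of the bond, two flips give
\begin{equation}
  \rho(01z,10z)\ge\Theta^{-2}\rho(bz,bz).
\end{equation}
Averaging over $b$ and summing over $z$ yields $\langle E_a\rangle\ge1/(2\Theta^2)$. Therefore
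\begin{equation}
  \frac{d\ln Z_\alpha}{d\alpha}=-\frac{\beta J_2}{2}\sum_a\langle E_a\rangle\le-\frac{\beta J_2N}{2\Theta^2},
\end{equation}
and integrating from $\alpha=-1$ to $\alpha=1$ proves (c).

\end{document}
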